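# A short proof of the asymmetric Turán bounds for even subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Longbrake bounded the number of edges in an $m\times n$ bipartite graph that avoids an even subdivision of $K_{s,t}$ or an even multi-subdivision of $K_p$. We give one short, self-contained proof of both bounds. It needs no regularization and no analysis of heavy, light or admissible paths. It also improves the error term from $O(n\log m)$ to $O(n)$, which answers a question of theirs. An independent appendix gives short proofs of their two regularization theorems.

## 1. Introduction

For $m\le n$, let $\mathrm{ex}(m,n,H)$ be the maximum number of edges in an $H$-free bipartite graph with parts of sizes $m$ and $n$. Let $F^{(\ell)}(r)$ be the graph obtained from $F$ by replacing every edge with $r$ paths of length $\ell$, all internally disjoint. Write $F^{(\ell)}=F^{(\ell)}(1)$.

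**Theorem 1.** *Fix positive integers $k,p,r,s,t$. For all $m\le n$,*

$$\text{(a)}\qquad \mathrm{ex}\big(m,n,K_p^{(2k)}(r)\big)=O\big(m^{\frac12+\frac1{2k}}n^{\frac12}+n\big),$$

$$\text{(b)}\qquad \mathrm{ex}\big(m,n,K_{s,t}^{(2k)}\big)=O\big(m^{\frac12+\frac1{2k}-\frac1{2ks}}n^{\frac12}+n\big).$$

The bound in (a) also holds for $K_{s,t}^{(2k)}(r)$, which is a subgraph of $K_{s+t}^{(2k)}(r)$.

### Previous results

The case $m=n$ is due to Janzer [5, 6], building on work of Conlon, Janzer and Lee [2]. The general case, with $n\log m$ in place of the last term $n$, is the main result of Jiang and Longbrake [7, Theorems 1.6 and 1.7]. They showed that the leading terms are tight for infinitely many pairs $(m,n)$ when $r$, respectively $t$, is large.

They also asked whether $n\log m$ can be replaced by $n$ [7, Section 6.1], which a star shows would be best possible. This was known in special cases, including theta graphs [8] and the case $k=1$ of (b) (see [9] and [7, Section 6.1]).

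The proof in [7] is the only previous proof of the general bounds that I know. It first proves a biregularization theorem, which is the source of the logarithm. It then classifies paths and spiders as heavy, light or admissible, extracts robust subfamilies, and bounds the size of each exceptional class. Part (a) needs two further lemmas about paths of length two. The admissible-path method comes from [2], and it also underlies the recent proof of the rational exponents conjecture presented in [1].

### What is new

Theorem 1 removes the logarithm. Its proof rests on three simplifications.

1. We weight copies of a tree by a random walk. Only lower bounds on degrees are then needed, so there is no regularization.
2. One application of a weighted delta-system lemma, proved below in a few lines, replaces the whole classification of paths and spiders.
3. In (a), splitting $2k$ as $j+(2k-j)$ handles all short lengths $j$ together, including $j=2$.

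The only outside results we use are Jensen's inequality and Ramsey's theorem.

Several ideas are borrowed. Lemma 2 is a weighted form of Füredi's delta-system lemma [3], and families of paths whose subpaths are determined by their ends also appear in [1]. The tree-indexed random walk is standard in entropy arguments; see [12, Section 5.5], and [4] for a recent Turán-type use. Looking for complete bipartite graphs of linked pairs is an idea from [2, 7]. The back-and-forth move in Lemma 4 and the use of Ramsey's theorem are due to Janzer, in [5] and [6] respectively.

## 2. A weighted delta-system lemma

Let $\mathcal F$ be a family of maps from a finite set $U$ to a finite set $V$. A set $I\subseteq U$ **determines** $v\in U$ if any two members of $\mathcal F$ that agree on $I$ also agree at $v$. Let $\mathrm{cl}(I)$ be the set of elements that $I$ determines, and call $I$ **closed** if $\mathrm{cl}(I)=I$. Clearly $\mathrm{cl}(I)$ is closed, and an intersection of closed sets is closed.

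**Lemma 2.** *Let $h\ge1$ and let $\mu$ be a probability measure on the maps $U\to V$. Every family $\mathcal F_0$ of such maps has a subfamily $\mathcal F$ with $\mu(\mathcal F)\ge\kappa\,\mu(\mathcal F_0)$, where $\kappa=\kappa(|U|,h)>0$, that satisfies the following.*

**(F1)** *If $I$ is closed in $\mathcal F$, $\varphi\in\mathcal F$, and $W\subseteq V$ has at most $h$ elements, then some $\psi\in\mathcal F$ agrees with $\varphi$ on $I$ and maps no element of $U\setminus I$ into $W$.*

*Proof.* Put $\nu=|U|$ and $K=\nu^2h\,2^{\nu+1}$. For a family $\mathcal E$, let $f(\mathcal E)\le \nu2^\nu$ be the number of pairs $(I,v)$ such that $I$ determines $v$ in $\mathcal E$. Choose $\mathcal E\subseteq\mathcal F_0$ to maximize $K^{f(\mathcal E)}\mu(\mathcal E)$. Then $\mu(\mathcal E)\ge K^{-\nu2^\nu}\mu(\mathcal F_0)$.

Start with $\mathcal F=\mathcal E$. As long as (F1) fails for some $I,\varphi,W$, delete, as one batch, all members of $\mathcal F$ that agree with $\varphi$ on $I$. Every map in the batch sends some element of $U\setminus I$ into $W$. So for some $v\notin I$ and $w\in W$, the maps sending $v$ to $w$ carry at least a $1/(\nu h)$ fraction of the measure of the batch. Give those maps the label $(I,v)$.

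Let $\mathcal E_{I,v}$ be the set of all maps that receive a given label $(I,v)$. The set $I$ does not determine $v$ in $\mathcal E$, because $I$ was closed in a subfamily of $\mathcal E$. It does determine $v$ in $\mathcal E_{I,v}$, because two members of $\mathcal E_{I,v}$ that agree on $I$ belong to the same batch. Passing to a subfamily preserves every existing determination, so $f(\mathcal E_{I,v})>f(\mathcal E)$. By maximality, $\mu(\mathcal E_{I,v})\le\mu(\mathcal E)/K$.

The total measure deleted is therefore at most $\nu h\cdot\nu2^\nu\mu(\mathcal E)/K=\mu(\mathcal E)/2$. The final family satisfies (F1). ∎

## 3. A family of spiders

A **spider** is a union of at least two nontrivial paths, its *legs*, that share one end, the *centre*, and are otherwise disjoint. We may assume $p,s\ge2$. Otherwise the forbidden graph is a tree, and the bound $O(n)$ follows by greedy embedding.

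Let $R$ be the $k$-colour Ramsey number of $K_p$. We treat the two parts of Theorem 1 together, with the following parameters.

| | $H$ | spider $T$ | $\sigma$ | $g$ |
|---|---|---|---|---|
| (a) | $K_p^{(2k)}(r)$ | $R$ legs of length $k$ | $2$ | $k$ |
| (b) | $K_{s,t}^{(2k)}$ | $s$ legs of length $2k$ | $s$ | $sk$ |

In both cases, any $\sigma$ legs of $T$ have $2g$ edges in total. Put

$$\gamma=\frac{\sigma-1}{g},\qquad q=|V(H)|,\qquad h=q+2k\sigma .$$

Let $G$ be an $H$-free bipartite graph with parts $M,N$ of sizes $m\le n$, and suppose that

$$e(G)\ge 2C\big(m^{(1+\gamma)/2}n^{1/2}+n\big),$$

where $C$ is sufficiently large in terms of $k,p,r,s,t$. To prove Theorem 1 we must reach a contradiction.

**Lemma 3.** *Let $\Gamma_2,\Gamma_3,\dots$ be any $K_{q,q}$-free graphs on $V(G)$. There is a nonempty family $\mathcal F$ of injective homomorphisms $T\to G$ that satisfies (F1) and the following.*

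**(F2)** *The vertex set of every subtree of $T$ is closed.*

**(F3)** *If $S$ is a union of $\sigma$ legs of $T$, then the set of leaves of $S$ does not determine all vertices of $S$.*

**(F4)** *If $u,v$ are at distance $j\ge2$ in $T$ and $\varphi\in\mathcal F$, then $\varphi(u)\varphi(v)$ is not an edge of $\Gamma_j$.*

*Proof.* Put $a=e(G)/(2m)$ and $b=e(G)/(2n)$, so that $a,b\ge C$ and $ab\ge C^2m^\gamma$. Repeatedly delete vertices of $M$ of degree less than $a$ and vertices of $N$ of degree less than $b$. Fewer than $am+bn=e(G)$ edges are lost, so a nonempty graph $G'$ remains.

Consider the homomorphisms $\varphi:T\to G'$ that send the leaves to $M$, with weights

$$\mu(\varphi)=\frac1{e(G')}\prod_{v\in V(T)}\deg_{G'}(\varphi(v))^{\,1-\deg_T(v)} .$$

For every choice of a root of $T$, this is the distribution of the following process. Map the root to a vertex $x$ of the appropriate part with probability $\deg_{G'}(x)/e(G')$. Then map each child, independently, to a uniformly random neighbour of the image of its parent. Placing the root in a subtree $S$ gives

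$$\Pr\big(\varphi(v)=x \,\big|\, \varphi|_S\big)\le 1/C\qquad\text{for all } v\notin S \text{ and } x\in V(G). \tag{1}$$

In particular, $\varphi$ is injective with probability at least $1-|V(T)|^2/C$.

Let $u,v$ be at distance $j\ge2$, and let $\theta$ be the probability that $\varphi(u)\varphi(v)$ is an edge of $\Gamma_j$. Let $w$ be an interior vertex of the $u$–$v$ path. Given $\varphi(w)$, the images $\varphi(u)$ and $\varphi(v)$ are independent. Sample $\varphi(w)$, and then take conditionally independent copies $X_1,\dots,X_q$ of $\varphi(u)$ and $Y_1,\dots,Y_q$ of $\varphi(v)$.

Apply Jensen's inequality to each side in turn, and then to the average over $\varphi(w)$. It shows that all $q^2$ pairs $X_iY_{i'}$ are edges of $\Gamma_j$ with probability at least $\theta^{q^2}$. Since $\Gamma_j$ is $K_{q,q}$-free, this event forces two of the $2q$ samples to coincide. Hence $\theta^{q^2}\le 2q^2/C$ by (1).

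So for large $C$, the injective homomorphisms satisfying (F4) have measure at least $1/2$. Lemma 2 gives a family $\mathcal F$ of them that satisfies (F1) and has $\mu(\mathcal F)\ge\kappa/2>1/C$.

If a subtree determined a vertex outside it, (1) would give $\mu(\mathcal F)\le1/C$. This proves (F2).

For (F3), root $T$ at a leaf of $S$ and condition on the image of the root. Of the other $2g$ vertices of $S$, exactly $g$ have their parent mapped to $M$. So each value of $\varphi|_S$ has conditional probability at most $(ab)^{-g}$. If the leaves of $S$ determined all of $S$, at most $m^{\sigma-1}$ of these values would occur in $\mathcal F$. Then

$$\mu(\mathcal F)\le m^{\sigma-1}(ab)^{-g}\le C^{-2g}\le 1/C,$$

a contradiction. ∎

## 4. Stretching

Let $\mathcal F$ be any family given by Lemma 3. Call a subtree of $T$ **hollow** if it has at least two edges and its set of leaves is closed. Hollow paths arise as follows.

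> $(\ast)$ If $I$ is closed, and a path $P\subseteq T$ has both ends in $I$ but is not contained in $I$, then $P$ contains a hollow path.

Indeed, some subpath $P'$ of length at least two meets $I$ exactly in its ends. The set $I\cap V(P')$ is closed by (F2).

**Lemma 4.** *Let $S\subseteq T$ be a hollow spider with centre $z$ and at most $\sigma$ legs. Let its $i$th leg have length $\ell_i$ and leaf $u_i$. Choose distinct vertices $v_i$, with $v_i$ on the $i$th leg (possibly $v_i=z$). Choose lengths $L_i\le2k$ such that*

$$L_i-\ell_i-\mathrm{dist}(v_i,u_i)\in\{0,2,4,\dots\}.$$

*Then for every $\varphi\in\mathcal F$ and every set $W$ of at most $q$ vertices, $G$ contains a spider whose $i$th leg has length $L_i$ and leaf $\varphi(v_i)$, and whose non-leaf vertices avoid $W$.*

*Proof.* We grow disjoint paths $Q_i$ in $G$, starting from the single vertices $\varphi(v_i)$. We also keep a current map $\psi\in\mathcal F$, initially $\varphi$.

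To *resample over* a closed set $I$ means to replace $\psi$ by a member of $\mathcal F$ that agrees with it on $I$ and maps all other vertices outside $W\cup\bigcup_iV(Q_i)$. Each $Q_i$ will have at most $2k$ vertices, so (F1) always allows this. All subtrees are closed by (F2).

1. Resample over the subtree spanned by $z$ and all the $v_i$. Extend each $Q_i$ along the image of the $v_i$–$u_i$ path. Now $Q_i$ ends at $\psi(u_i)$ and has length $\mathrm{dist}(v_i,u_i)$.

2. To lengthen $Q_i$ by two, let $u_i'$ be the neighbour of $u_i$ in $S$. Resample over the set of leaves of $S$, and append $\psi(u_i')$ to $Q_i$. Then resample over the subtree $S-u_i$, and append the new $\psi(u_i)$. After this, every $Q_j$ still ends at $\psi(u_j)$. Repeat until each $Q_i$ has length $L_i-\ell_i$.

3. Resample over the set of leaves of $S$ once more. The union of $\psi(S)$ and the paths $Q_i$ is the required spider. ∎

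Call two distinct vertices of $G$ **$L$-linked** if, for every set $W$ of at most $q$ vertices, they are joined by a path of length $L$ whose interior avoids $W$. Since $q=|V(H)|$, such paths can be chosen greedily when building a copy of $H$.

**Corollary 5.** *Let $v,v'$ be vertices at distance $i\ge1$ on a hollow path of length $j$, and let $\varphi\in\mathcal F$. Then $\varphi(v)$ and $\varphi(v')$ are $L$-linked whenever $2j-i\le L\le2k$ and $L\equiv i\pmod 2$.*

*Proof.* View the path as a two-legged spider, centred at an interior vertex that lies between $v$ and $v'$ (inclusive). The smallest lengths allowed by Lemma 4 have $L_1+L_2=j+(j-i)$. Add the even number $L-(2j-i)$ to $L_1$. ∎

## 5. Proof of Theorem 1

**Part (a).** For $2\le j\le k$, let $\Gamma_j$ consist of the pairs that are both $j$-linked and $(2k-j)$-linked. For $j>k$, let $\Gamma_j$ be empty.

Each $\Gamma_j$ is $K_{q,q}$-free. Otherwise we could embed $H$ by placing its $p$ branch vertices on one side of the $K_{q,q}$ and routing each of its $r\binom p2$ paths through its own vertex on the other side, in two segments of lengths $j$ and $2k-j$.

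Take $\mathcal F$ from Lemma 3 and fix $\varphi\in\mathcal F$. Any two legs of $T$ form a path of length $2k$. By (F3) and $(\ast)$, applied to the closure of its two ends, this path contains a hollow path, of some length $j\ge2$. If $j\le k$, then Corollary 5 with $i=j$ shows that $\varphi$ maps the ends of the hollow path to an edge of $\Gamma_j$. This contradicts (F4).

So $j>k$, and the hollow path contains, on each of the two legs, the vertex at distance $j-k$ from the centre of $T$. By Corollary 5 with $i=2(j-k)$, the images of these two vertices are $2k$-linked. Give this pair of legs the colour $j-k\in\{1,\dots,k\}$.

By the choice of $R$, there are $p$ legs all of whose pairs have the same colour $c$. The vertices at distance $c$ from the centre on these legs map to $p$ pairwise $2k$-linked vertices. Hence $G$ contains $H$, a contradiction. ∎

**Part (b).** Let every $\Gamma_j$ be the graph of $2k$-linked pairs. This graph is $K_{s,t}$-free because $G$ is $H$-free. Take $\mathcal F$ from Lemma 3 and fix $\varphi\in\mathcal F$.

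There is no hollow path of length $j\le2k$. Indeed, two of its vertices at distance $i=2\lfloor j/2\rfloor\ge2$ would have $2k$-linked images by Corollary 5, since $2j-i=2\lceil j/2\rceil\le 2k$. This would contradict (F4).

Let $I$ be the closure of the set of leaves of $T$. By $(\ast)$, every path of length at most $2k$ with both ends in $I$ lies inside $I$. Since $I\ne V(T)$ by (F3), it follows that the centre $z$ is not in $I$. In turn, at most one neighbour of $z$ is in $I$.

Let $u_i$ be the vertex of $I$ nearest to $z$ on the $i$th leg, and let $\ell_i$ be its distance from $z$. The spider $S$ with leaves $u_1,\dots,u_s$ is hollow, because its set of leaves is $I\cap V(S)$. Put $v_i=u_i$ if $\ell_i$ is even, and let $v_i$ be the neighbour of $u_i$ in $S$ if $\ell_i$ is odd. The $v_i$ are distinct, since at most one $\ell_i$ equals $1$.

Lemma 4 therefore applies with all $L_i=2k$. Applying it $t$ times gives $t$ spiders that share the leaves $\varphi(v_1),\dots,\varphi(v_s)$ and are otherwise disjoint. Their union is a copy of $H$, a contradiction. ∎

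This completes the proof of Theorem 1.

## Appendix. The regularization theorems

Nothing here is needed for Theorem 1. The regularization theorems [7, Theorems 1.3 and 1.5] are of independent interest, and they also have short proofs. The proofs in [7] build nested sequences of matchings or star forests, following Pyber [10] and Pyber, Rödl and Szemerédi [11]. We keep the dyadic scales of [7], but at each scale we just take a maximal subgraph with bounded degrees.

Logarithms are to base 2, and $d(G)$ is the average degree of $G$. A graph is *$K$-almost-regular* if its maximum degree is at most $K$ times its minimum degree. A bipartite graph is *$K$-almost-biregular* if this holds within each part.

**Theorem 6.** *Let $c>0$.*

*(i) Let $0<\alpha,\beta\le1$ with $\alpha+\beta>1$. Let $G$ be bipartite, with parts of sizes $2\le m\le n$ and $e(G)\ge cm^\alpha n^\beta$. Then $G$ has a $6$-almost-biregular subgraph $G'$, with corresponding part sizes $m',n'$, such that*

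$$e(G')\ge\lambda c\,(m')^\alpha(n')^\beta\quad\text{and}\quad d(G')\ge\frac{d(G)}{48\log m},$$

*where $\lambda=\lambda(\alpha,\beta)>0$.*

*(ii) Let $0<\varepsilon<1$. Let $G$ have $n$ vertices and $e(G)\ge cn^{1+\varepsilon}$. Then $G$ has a $4$-almost-regular subgraph $G'$ such that*

$$e(G')\ge\frac{2^\varepsilon-1}{48}\,c\,|V(G')|^{1+\varepsilon}\quad\text{and}\quad d(G')\ge\frac{d(G)}{12\log(2n/d(G))}.$$

In [7], the constants $6$ and $48$ in (i) are $16$ and $64$, and the constant $4$ in (ii) is $6$.

**Lemma 7.** *Let $\tau,J$ be positive integers and let $x_0,\dots,x_{J-1}>0$. Let $A\neq\emptyset$ and $B$ be disjoint vertex sets in a graph, with $|A|\ge\tau|B|$. Suppose that every vertex of $A$ has at least $\sum_jx_j+\lfloor2^{-J}|B|\rfloor$ neighbours in $B$. Then for some $j$, with $P=\lceil x_j\rceil$, there is a bipartite subgraph with parts $A'\subseteq A$ and $B'\subseteq B$ such that:*

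- *$|A'|=\tau|B'|$ and $|B'|\le2^{-j}|B|$;*
- *its degrees are at most $P$ on $A'$ and at most $\tau P$ on $B'$;*
- *it has more than $P|A'|/2$ edges.*

*Proof.* Discard vertices of $A$ until $|A|=\tau|B|$. Take a maximal set $E$ of $A$–$B$ edges with degrees at most $\lceil x_0\rceil$ on $A$ and at most $\tau\lceil x_0\rceil$ on $B$. Call a vertex *full* if it attains its bound. If $|E|>\lceil x_0\rceil|A|/2$, we are done. Otherwise at most half of each part is full.

Let $A_1$ be the set of non-full vertices of $A$, and $B_1$ the set of full vertices of $B$. Then $|A_1|\ge|A|/2\ge\tau|B_1|$ and $|B_1|\le\lfloor|B|/2\rfloor$. By maximality, all edges from $A_1$ to $B\setminus B_1$ lie in $E$. So each vertex of $A_1$ has fewer than $x_0$ such edges.

If $J=1$, each vertex of $A_1$ has more than $|B_1|$ neighbours in $B_1$, which is impossible. If $J>1$, apply induction to $A_1$, $B_1$ and $x_1,\dots,x_{J-1}$. ∎

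*Proof of Theorem 6(i).* Put $d=d(G)$ and $\eta=\alpha+\beta-1$. Take a minimal nonempty induced subgraph, with part sizes $m_0,n_0$, that has at least $\frac c2m_0^\alpha n_0^\beta+\frac d4(m_0+n_0)$ edges. One exists, since $G$ itself qualifies. Exchanging the two parts together with $\alpha,\beta$ if necessary, we may assume $m_0\le n_0$. In either case $m_0\le m$.

By minimality and the concavity of $x^\beta$, every vertex in the part of size $n_0$ has degree at least $D+d/4$, where $D=\frac{c\beta}2m_0^\alpha n_0^{\beta-1}$. Apply Lemma 7 with this part as $A$, the other part as $B$, and

$$\tau=\lfloor n_0/m_0\rfloor,\qquad J=\lfloor\log m\rfloor+1,\qquad x_j=(1-2^{-\eta})2^{-\eta j}D+\frac d{8\log m}.$$

In the resulting graph, repeatedly delete vertices of $A'$ of degree less than $P/6$ and vertices of $B'$ of degree less than $\tau P/6$. At most $P|A'|/3$ edges are lost. This leaves a $6$-almost-biregular graph $G'$ with more than $P|A'|/6$ edges. Hence $d(G')\ge P/6\ge d/(48\log m)$.

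Finally, $|B'|\le 2^{-j}m_0$ and $\tau\ge n_0/(2m_0)$ give

$$\frac{e(G')}{|B'|^\alpha|A'|^\beta}\ge\frac{P\,\tau^{1-\beta}}{6|B'|^{\eta}}\ge\frac{(1-2^{-\eta})D\,\tau^{1-\beta}}{6m_0^\eta}\ge\frac{(1-2^{-\eta})\beta c}{24}.$$

So we may take $\lambda=(1-2^{-\eta})\min(\alpha,\beta)/24$. ∎

*Proof of Theorem 6(ii).* Put $d=d(G)\ge2cn^\varepsilon$, $L=\log(2n/d)>1$ and

$$x(v)=\frac d{24}\max\Big\{\frac4L,\ (2^\varepsilon-1)\Big(\frac vn\Big)^\varepsilon\Big\}.$$

It suffices to find, for some $v$ and some $P\ge x(v)$, a subgraph with at most $v$ vertices, maximum degree at most $P$, and average degree at least $P/2$. Repeatedly deleting vertices of degree less than $P/4$ keeps the average degree at least $P/2$ and produces $G'$.

If $L\le2$, take $G$ itself, with $v=P=n$. Otherwise put $J=\lceil L\rceil+2$ and $y=J-L\in[2,3)$. Set $x_0=x(n)$, and $x_j=x(2^{1-j}n)$ for $1\le j<J$. The second entries of these maxima sum to at most $3$, and they can be ignored if $L\le4$. Hence

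$$\frac6d\Big(\sum_{j<J}x_j+2^{-J}n\Big)\le\begin{cases}1+y/2+3\cdot2^{-y}&\text{if } 2<L\le4,\\[2pt] 7/4+y/4+3\cdot2^{-y}&\text{if } L>4.\end{cases}$$

Both expressions are convex in $y$ and are at most $3$ at $y=2$ and $y=3$. Thus $\sum_{j<J}x_j+2^{-J}n\le d/2$.

Take a subgraph of $G$ of minimum degree at least $d/2$. In it, take a maximal spanning subgraph of maximum degree at most $\lceil x_0\rceil$. If this has average degree at least $\lceil x_0\rceil/2$, we are done. Otherwise the set $B$ of full vertices is smaller than the set $A$ of the other vertices, so $|B|\le n/2$. By maximality, every vertex of $A$ has at least $d/2-x_0$ neighbours of $G$ in $B$. Lemma 7, with $\tau=1$ and the numbers $x_1,\dots,x_{J-1}$, now gives the required subgraph, with $v=2^{1-j}n$ and $P=\lceil x_j\rceil$ for some $j\ge1$. ∎
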